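\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\Lg}{\mathcal{L}}

\title{Three-point functions and propagators of Landau gauge Yang-Mills theory beyond the first infrared logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically how the ghost-gluon and three-gluon vertices act on the propagators of Landau gauge Yang-Mills theory at low momenta. The results apply to decoupling solutions, involve no truncation or vertex model, and hold to all orders of the loop expansion with a massive gluon. So far only the first infrared logarithm of each function was known in this generality. We find all logarithms of order $p^4$ in both propagators and express them through the slopes of the ghost-gluon vertex. The zero crossing of the three-gluon vertex first enters at order $p^6$, where we obtain the coefficients of $p^6\ln^3p^2$. For both vertices we give the complete momentum dependence at the first nontrivial order and the double logarithm at the next one, for arbitrary kinematics. The results are tested against a Slavnov-Taylor identity and a published two-loop calculation.
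\end{abstract}

\section{Introduction}

The Dyson-Schwinger equations (DSEs) tie the ghost and gluon propagators to the three-point functions, so every calculation of the propagators depends on what is known about the vertices. Huber and von Smekal \cite{HvS} examined this dependence in the Landau gauge by solving truncated equations for the propagators and the ghost-gluon vertex with a model for the three-gluon vertex. For decoupling solutions they found a ghost-gluon vertex that has a small bump and returns to its bare value in the infrared (IR). From the ghost triangle at the symmetric point they obtained a sign change of the three-gluon vertex, and they observed that a zero at low momenta hardly affects the propagators.

Larger systems have been solved since \cite{Blum,Eichmann,Cyrol,Huber20}, and lattice data for both vertices have improved \cite{Athenodorou,Facets,Brito}. The sign change was traced to a logarithm produced by the massless ghost \cite{PTW,ABIP}, and similar logarithms occur in the propagators \cite{Boucaud,TW}. In the Curci-Ferrari model, the Faddeev-Popov theory with a gluon mass term, the vertices are known at one loop for general momenta \cite{PTW,Azevedo}. Two-loop results exist for the propagators \cite{Gracey} and for the vertices with one vanishing gluon momentum \cite{BPRW,BPR}.

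The strongest statement free of truncations is due to Barrios, Pel\'aez and Reinosa \cite{BPR}. Using the large-mass expansion, they showed to all loop orders that the first IR logarithm of each of these functions is the one-loop logarithm, rescaled with the exact propagators at zero momentum. This establishes the zero crossing. At that order, however, only bare vertices appear in the loops, so the influence of the dressed vertices on the propagators is not yet visible.

Here we continue the expansion to the orders at which it appears. The main results are Eqs.~(\ref{eq:D}) and (\ref{eq:G}) for the propagators, which reach two powers of $p^2$ further, and Eqs.~(\ref{eq:Fk}), (\ref{eq:F4}) and (\ref{eq:A}) for the vertices. The existing two-loop calculations implicitly contain the $O(g^4)$ part of the $p^4$ terms of the propagators and of the soft-gluon limits of the vertices. To our knowledge the all-order form of these terms is new, as are the double logarithms for general kinematics and the $p^6\ln^3p^2$ terms, which start at three loops.

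Our starting point is that of Ref.~\cite{BPR}. The leading IR action and its scaling dimensions were identified by Weber \cite{Weber}. The organization of the corrections and the recursion for the highest logarithms are taken from chiral perturbation theory \cite{Weinberg,BC}.

Sec.~\ref{sec:system} fixes the notation and the class of solutions, and Sec.~\ref{sec:methods} sets up the expansion. The three-gluon vertex is treated in Sec.~\ref{sec:3g}, the ghost-gluon vertex and the propagators in Sec.~\ref{sec:influence}. Sec.~\ref{sec:summary} summarizes. Three appendices contain the higher-order integrals and two independent checks.

\section{The system of correlation functions}
\label{sec:system}

\subsection{Propagators}

We consider $SU(N_c)$ in four Euclidean dimensions. The ghost propagator is $G(p^2)/p^2$ and the gluon propagator is $P_{\mu\nu}(p)D(p^2)$, with $P_{\mu\nu}(p)=\delta_{\mu\nu}-p_\mu p_\nu/p^2$. For a decoupling solution $G_0=G(0)$ and $D_0=D(0)$ are finite and positive. We use a scheme with $\tilde Z_1=1$ \cite{Taylor} and define
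\begin{equation}
 u=\frac{N_c\,g^2G_0^2D_0}{16\pi^2},\qquad \rho=\frac{N_c\,g^2G_0^3}{384\pi^2}.
\end{equation}
The expansion parameter will be $up^2$. It is the low-momentum form of $N_c\alpha(p^2)/4\pi$, where $\alpha=g^2G^2p^2D/4\pi$ is the running coupling, and it is small in the IR for any $g$.

The solutions we study are generated by iterating the untruncated DSEs, starting from the Faddeev-Popov vertices, a massless ghost and the gluon propagator $P_{\mu\nu}(p)/(p^2+m^2)$. This is the loop expansion of the Curci-Ferrari model. In functional equations the mass term corresponds to the freedom left by the subtraction of quadratic divergences \cite{Cyrol,RSTW}. As in Ref.~\cite{BPR}, \emph{exact} means valid to every order of this expansion.

The mass $m$ does not appear in the results. They carry over to a non-perturbative decoupling solution if its large loop momenta give contributions that can be Taylor expanded in the small ones. This extension is an assumption. It would fail if further massless excitations propagated in the loops. The scaling solution is not covered.

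\subsection{Vertices}

Only transverse parts are needed, so each gluon leg is contracted with a unit vector $e$ orthogonal to its momentum. By charge conjugation the color structure is $(T^a)_{bc}=-if^{abc}$. We will use
\begin{equation}\label{eq:color}
 T^bT^b=N_c,\quad T^bT^aT^b=\frac{N_c}{2}T^a,\quad T^bT^cT^aT^bT^c=0,\quad \mathrm{tr}\,T^aT^bT^c=\frac{iN_c}{2}f^{abc}.
\end{equation}
For an incoming ghost momentum $q_1$, an outgoing one $q_2$ and $k=q_2-q_1$, the ghost-gluon vertex is
\begin{equation}
 g\,T^a\,(e\cdot q_1)\,A(k^2;q_1^2,q_2^2).
\end{equation}
Note that $e\cdot q_1=e\cdot q_2$. The dressing $A$ is symmetric in $q_1^2$ and $q_2^2$ \cite{Lerche}.

With incoming momenta $p_1,p_2,p_3$, the three-gluon vertex is $2g\,(T^{a_3})_{a_2a_1}\sum_{i=1}^4F_it_i$, where
\begin{align}
 t_1&=(e_2\cdot e_3)(e_1\cdot p_2), & t_2&=(e_3\cdot e_1)(e_2\cdot p_3),\nonumber\\
 t_3&=(e_1\cdot e_2)(e_3\cdot p_1), & t_4&=(e_1\cdot p_2)(e_2\cdot p_3)(e_3\cdot p_1).
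\end{align}
This basis is complete. At tree level $F_1=F_2=F_3=1$ and $F_4=0$.

For any function, $s^2$ denotes half the sum of the squared external momenta, and $L=\ln(s^2/\mu^2)$ with an arbitrary scale $\mu$. Error terms refer to $s\to0$ at fixed momentum ratios.

\section{Methods}
\label{sec:methods}

\subsection{Separation of scales}

We work in $d=4-2\epsilon$ dimensions, where scaleless integrals vanish, and split each gluon line into a massive and a massless part,
\begin{equation}\label{eq:split}
 \frac{P_{\mu\nu}(q)}{q^2+m^2}=\frac{\delta_{\mu\nu}+q_\mu q_\nu/m^2}{q^2+m^2}-\frac{q_\mu q_\nu}{m^2q^2}.
\end{equation}
The large-mass expansion \cite{Smirnov} then applies. It states that the asymptotic expansion of a Euclidean Feynman integral for small external momenta is a sum over subgraphs $\gamma$ that contain all massive lines and whose components are one-particle irreducible (1PI) with respect to the massless lines. In each term the integrand of $\gamma$ is Taylor expanded in the momenta flowing into it.

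A massive line that is not part of a loop of $\gamma$ is thereby expanded in its own momentum. Together with the massless part of \eref{eq:split} it gives $P_{\mu\nu}(q)$ times a power series in $q^2$. Terms that must be added to complete this regrouping contain a scaleless loop. On lines inside the loops of $\gamma$ the two parts add up to the full transverse propagator.

Every 1PI function is therefore a sum of \emph{soft} graphs with massless lines and local \emph{hard} vertices. The hard vertices are the Taylor expanded 1PI graphs of the full theory, summed over all loop orders.

Taylor's argument \cite{Taylor} restricts them. In a 1PI graph with loops, each external ghost or antighost leg ends on its own vertex, and the gluon at that vertex is internal. Since this gluon is transverse, the ghost momentum in the vertex can be replaced by the external one. Thus, apart from the bare ghost-gluon vertex, a hard vertex contains a factor of momentum for every ghost and antighost leg. In particular, the term of the ghost-gluon vertex linear in the momenta is not corrected.

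\subsection{Power counting}

To a hard vertex with $\nu$ momenta and $a$ gluon legs we assign the order $j=(\nu+a-2)/2$, which is an integer by Lorentz covariance. By the restriction just derived, $j\geq0$, and the only terms with $j=0$ are the bare ghost-gluon vertex and the leading terms of the two inverse propagators. The latter are resummed into the soft lines. At $j=1$ there are corrections to these three, the three- and four-gluon vertices, a two-ghost--two-gluon vertex and a four-ghost vertex.

A soft graph with $N_L$ loops, $V$ vertices, $I_{gh}$ ghost lines, $I_{gl}$ gluon lines and $E$ external gluons has degree $\omega=4N_L-2I_{gh}+\sum\nu$ in the momenta. Using $\sum a=2I_{gl}+E$ and $N_L=I_{gh}+I_{gl}-V+1$ we get
\begin{equation}\label{eq:pc}
 \omega=2-E+2n,\qquad n=N_L+\sum j .
\end{equation}
We call $n$ the order of the graph. Only finitely many graphs contribute at each order. As all corrections are suppressed by powers of $s^2$, the soft lines are $G_0/q^2$ and $D_0P_{\mu\nu}(q)$ with the exact $G_0$ and $D_0$. Gluon loops do not drop out, because the projector has a massless pole.

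\subsection{Highest logarithms}

The soft graphs are IR finite at non-exceptional momenta. We subtract their ultraviolet poles minimally at the scale $\mu$. These poles cancel against those of the hard vertices, which become finite polynomials $C_j(\mu)$ in the momenta. The part of order $n$ of a vertex function is then $C_n$ plus loop graphs. Each loop graph is a polynomial of degree at most $N_L$ in $L$ and contains couplings with $\sum j=n-N_L$.

The sum is independent of $\mu$. We differentiate it with respect to $\ln\mu^2$ and set $L=0$. By induction, $C_n$ has degree at most $n$ in $\ln\mu^2$, and the power $n-1$ in $dC_n/d\ln\mu^2$ stems only from the logarithms of one-loop graphs. Choosing $\mu^2=s^2$ shows that the top coefficient of $C_n$ is also that of $L^n$ in the vertex function. We write this term as $u^n\Gamma^{[n]}L^n$ and obtain, as in Refs.~\cite{Weinberg,BC},
\begin{equation}\label{eq:rec}
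 n\,\Gamma^{[n]}=\Lg\Big[\text{one-loop graphs with vertices }\Gamma^{[j]},\ \textstyle\sum j=n-1\Big].
\end{equation}
Here $\Lg$ extracts the coefficient of $L$, which is minus the residue in $\epsilon$. Each $\Gamma^{[n]}$ is a polynomial in the momenta and contains no unknown constant.

\subsection{The first order}

We write $\int_l=16\pi^2\int d^dl/(2\pi)^d$, with the usual $\overline{\rm MS}$ factor understood. Most integrals below reduce to
\begin{equation}\label{eq:bubble}
 \int_w\frac{f(w)}{(w-p/2)^2(w+p/2)^2}=B(p^2)\langle f\rangle,\qquad
 \langle1\rangle=1,\quad\langle w_\mu w_\nu\rangle=-\frac{p^2P_{\mu\nu}(p)}{4(d-1)},
\end{equation}
where $B=1/\epsilon-\ln(p^2/\mu^2)+2+O(\epsilon)$. Odd powers of $w$ average to zero, and so does any polynomial containing one of the denominators as a factor. We set $\bar B=3B/(d-1)$. For triangles we use Feynman parameters with $\int d\beta=\int d^3\beta\,\delta(1-\sum\beta_i)$ and
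\begin{equation}
 \Delta(p_1^2,p_2^2,p_3^2)=\beta_2\beta_3\,p_1^2+\beta_3\beta_1\,p_2^2+\beta_1\beta_2\,p_3^2 .
\end{equation}

The soft one-loop contributions to $D_0/D$ and $G_0/G$ are, respectively,
\begin{equation}\label{eq:1loop}
 u\int_q\frac{(e\cdot q)^2}{q^2(q+p)^2}=-\frac{u}{12}p^2\bar B(p^2),\qquad
 -\frac{u}{p^2}\int_l\frac{pP(l)p}{(p+l)^2}=\frac u4p^2B(p^2).
\end{equation}
For the ghost-gluon vertex only the Abelian triangle has order one. With $r_i=q_i+l$ and $\xi=e\cdot r_1/e\cdot q_1$ it reads
\begin{equation}\label{eq:abelian}
 \delta A=\frac u2\int_l\frac{q_2P(l)q_1}{r_1^2r_2^2}\,\xi .
\end{equation}
Setting $X_i=r_i^2-q_i^2$, we have $4\,q_2P(l)q_1=4q_1\cdot q_2+X_1+X_2-l^2-X_1X_2/l^2$. The first three terms drop out because $\langle\xi\rangle=0$. The other two give
\begin{equation}\label{eq:dA}
 \frac{\delta A}{u}=-\frac{k^2}{48}\bar B(k^2)+\sum_{i=1}^2\frac{q_i^2}{16}B(q_i^2)-\frac{q_1^2q_2^2}{8}K,
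 \qquad K=\int_l\frac{\xi}{l^2r_1^2r_2^2},
\end{equation}
and in four dimensions $K=\int d\beta\,\beta_3/\Delta(q_1^2,q_2^2,k^2)$. The first-order input for \eref{eq:rec} is thus
\begin{equation}\label{eq:first}
 (D/D_0)^{[1]}=-\frac{p^2}{12},\qquad (G/G_0)^{[1]}=\frac{p^2}{4},\qquad A^{[1]}=\frac{k^2}{48}-\frac{q_1^2+q_2^2}{16}.
\end{equation}

\section{Infrared behavior of the three-gluon vertex}
\label{sec:3g}

At order one there are two contributions. The hard vertex is linear in the momenta and hence, by Bose symmetry, a multiple of $t_1+t_2+t_3$. The other is the massless ghost triangle familiar from perturbation theory \cite{DOT}. Its two orientations contribute $12\rho\,\mathcal T$ to $\sum F_it_i$, where
\begin{equation}\label{eq:T}
 \mathcal T=\int_v\frac{\mathcal N}{v_1^2v_2^2v_3^2},\qquad \mathcal N=(e_1\cdot v_2)(e_2\cdot v_3)(e_3\cdot v_1),
\end{equation}
with $v_2-v_1=p_3$ and cyclic permutations. For $l=\sum\beta_iv_i$, transversality gives $e_3\cdot v_1=e_3\cdot l-\beta_3\,e_3\cdot p_1$ and cyclic permutations. Therefore
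\begin{equation}\label{eq:Tres}
 \mathcal T=\frac12\sum_{k=1}^3t_k\int d\beta\,\beta_k\Big(\ln\frac{\Delta}{\mu^2}-\frac1\epsilon\Big)-t_4\int d\beta\,\frac{\beta_1\beta_2\beta_3}{\Delta},
\end{equation}
and $\Lg[\mathcal T]=(t_1+t_2+t_3)/12$. The hard vertex removes the pole and replaces $\mu$ by a scale $\Lambda_3$.

At order two we use \eref{eq:rec}. The two-ghost--two-gluon vertex, \eref{eq:AAcc}, is symmetric in the gluon colors and drops out of the color trace. What remains is the triangle with \eref{eq:first} inserted in one line or vertex. This multiplies its integrand by $\sum_k(p_k^2/48+v_k^2/8)$. The term with $v_3^2$ is a bubble with $v_{1,2}=w\mp p_3/2$ and $v_3=w+(p_1-p_2)/2$, for which $\langle\mathcal N\rangle=p_3^2(t_1+t_2)/24$. With $\{i,j,k\}=\{1,2,3\}$, the coefficient of $uL^2$ to be added to $\mathcal T$ is thus
\begin{equation}
 \frac12\sum_{k=1}^3p_k^2\Big[\frac{t_1+t_2+t_3}{576}-\frac{t_i+t_j}{192}\Big].
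\end{equation}
Altogether, for $k=1,2,3$,
\begin{align}
 F_k&=6\rho\int d\beta\,\beta_k\ln\frac{\Delta}{\Lambda_3^2}+\frac{\rho\,u}{96}\big(p_k^2-2p_i^2-2p_j^2\big)L^2+O(s^2L),\label{eq:Fk}\\
 F_4&=-12\rho\int d\beta\,\frac{\beta_1\beta_2\beta_3}{\Delta}+O(L).\label{eq:F4}
\end{align}

The divergence $F_k\simeq\rho L$ is the result of Ref.~\cite{BPR}. Eqs.~(\ref{eq:Fk}) and (\ref{eq:F4}) show in addition that the single constant $\Lambda_3$ fixes all four dressings in all configurations up to power corrections. The first term of $F_k$ increases with each $p_i^2$, so it has exactly one zero along every ray in momentum space. Since $\Delta\le\frac13\max p_i^2$, it is negative whenever all $p_i^2<3\Lambda_3^2$. The leading term of $F_4$ is negative everywhere and has no free constant.

For the soft-gluon configuration, $p_3=0$, we have $\Delta=\beta_3(1-\beta_3)p^2$ and only $t_3$ survives. The integrals for the symmetric point, $p_i^2=p^2$, are done in Appendix~\ref{app:int}. At leading order
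\begin{equation}
 \frac{F^{\rm soft}_3}{\rho}=\ln\frac{p^2}{\Lambda_3^2}-\frac53,\qquad
 \frac{F^{\rm sym}_k}{\rho}=\ln\frac{p^2}{\Lambda_3^2}-3+\frac{2\Phi}{3},\qquad
 \frac{p^2F_4^{\rm sym}}{\rho}=-\frac29(11-4\Phi),
\end{equation}
where $\Phi=(4/\sqrt3)\,\mathrm{Cl}_2(\pi/3)\approx2.344$.

The non-classical form factor $\overline\Gamma_2^{\rm sym}$ of Ref.~\cite{Facets} is $p^2F_4^{\rm sym}/4$ in our normalization. It tends to $-(11-4\Phi)\rho/18\approx-0.090\,\rho$, in line with the small negative plateau reported there.

Planar degeneracy \cite{Eichmann,Planar,Azevedo} is the approximation that the vertex depends on $s^2$ only. Its violation in the IR is now known exactly. Comparing the two configurations at equal $s^2$,
\begin{equation}
 \lim_{s\to0}\big(F_k^{\rm sym}-F_3^{\rm soft}\big)=\rho\Big(\ln\frac23-\frac43+\frac{2\Phi}3\Big)\approx-0.176\,\rho .
\end{equation}
The zeros of the leading terms are in the ratio $p^{\rm sym}/p^{\rm soft}=e^{(2-\Phi)/3}\approx0.89$. This number applies to the full vertex only if $\Lambda_3$ is small enough for the power corrections to be negligible at the zero.

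\section{Influence of the vertices on the propagators}
\label{sec:influence}

\subsection{Ghost-gluon vertex}

The hard vertex of order one is a symmetric polynomial, which we write as
\begin{equation}\label{eq:hard}
 u\Big[\frac{h_k}{48}k^2-\frac{h_q}{16}(q_1^2+q_2^2)\Big].
\end{equation}
It defines two scales through $h_k-\bar B(p^2)\to\ln(p^2/\Lambda_k^2)$ and $h_q-B(p^2)\to\ln(p^2/\Lambda_q^2)$ for $\epsilon\to0$. We add \eref{eq:dA} and the double logarithm derived in Appendix~\ref{app:LL}:
\begin{align}\label{eq:A}
 A={}&1+u\Big[\frac{k^2}{48}\ln\frac{k^2}{\Lambda_k^2}-\sum_{i=1}^2\frac{q_i^2}{16}\ln\frac{q_i^2}{\Lambda_q^2}-\frac{q_1^2q_2^2}{8}K\Big]\nonumber\\
 &+\frac{u^2}{1536}\big(7k^4+9q_1^4+9q_2^4+6q_1^2q_2^2\big)L^2+O(s^4L).
\end{align}
From $k^2\le2(q_1^2+q_2^2)$ we get $A^{[1]}\le-(q_1^2+q_2^2)/48$. Since $L\to-\infty$, the dressing approaches one from above in every direction. The rise towards the bump seen in Ref.~\cite{HvS} is therefore a property of the untruncated vertex.

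We have $K=1/p^2$ for a soft gluon and $K=\Phi/3p^2$ at the symmetric point. Both scales then cancel in a combination of the three usual configurations:
\begin{equation}\label{eq:sumrule}
 A(p^2;p^2,p^2)-A(p^2;0,p^2)-\frac{A(0;p^2,p^2)-1}{2}=\frac{3-2\Phi}{48}\,up^2+O(p^4L^2).
\end{equation}

\subsection{Propagators}

The first order follows from \eref{eq:1loop}, the second is calculated in Appendix~\ref{app:int} and the third in Appendix~\ref{app:LL}. The result is
\begin{align}
 \frac{D_0}{D(p^2)}={}&1+\frac{up^2}{12}\ln\frac{p^2}{\Lambda_D^2}
 +u^2p^4\Big[\frac1{576}\ln^2\frac{p^2}{\Lambda_k^2}+\frac{L}{128}+c_D\Big]\nonumber\\
 &+\frac{5}{20736}\,u^3p^6L^3+O(p^6L^2),\label{eq:D}\\
 \frac{G_0}{G(p^2)}={}&1-\frac{up^2}{4}\ln\frac{p^2}{\Lambda_G^2}
 +u^2p^4\Big[\frac1{64}\ln^2\frac{p^2}{\Lambda_q^2}-\frac{7L}{384}+c_G\Big]\nonumber\\
 &-\frac{1}{768}\,u^3p^6L^3+O(p^6L^2).\label{eq:G}
\end{align}
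The constants $\Lambda_D$, $\Lambda_G$, $c_D$ and $c_G$ come from the hard two-point functions and affect only terms analytic in $p^2$.

The squared logarithms are due to the ghost-gluon vertex. If its dressing is omitted from the loops, the two brackets reduce to $L/96$ and $-L/96$ plus constants. The scales in the squared logarithms are those of \eref{eq:A}. Thus the gluon propagator responds only to the slope of the vertex in the gluon momentum, and the ghost propagator only to the slope in the ghost momenta. Once the vertex is known at order $p^2$, no freedom is left in the logarithms of order $p^4$.

At large loop momenta the three-gluon vertex contributes to all hard constants. Its low-momentum part, which contains the zero crossing, has order one. A self-energy graph containing it needs either a second such vertex or two further loops, so by \eref{eq:pc} it has $n\geq3$. Hence $\Lambda_3$ cannot appear before order $p^6$, which accounts, at low momenta, for the insensitivity observed in Ref.~\cite{HvS}. At order $p^6$ the vertex does matter. The gluon loop with two ghost triangles supplies the whole $L^3$ term in \eref{eq:D}, and graphs with a ghost triangle supply $2/9$ of that in \eref{eq:G}.

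\section{Summary and outlook}
\label{sec:summary}

We have extended the all-order IR expansion of decoupling solutions to the terms through which the three-point functions act on the propagators. The ghost-gluon vertex generates $p^4\ln^2p^2$ and the three-gluon vertex contributes from $p^6\ln^3p^2$ on. The coefficients depend only on $N_cg^2G_0^2D_0$. For the vertices we obtained the full momentum dependence at first order in terms of three scales, and the double logarithms at second order.

The expansion does not determine these scales, so it does not locate the zero crossing. Nor does it describe the region around $1\,$GeV. Both remain tasks for numerical solutions, for which Eqs.~(\ref{eq:F4}), (\ref{eq:sumrule}), (\ref{eq:D}) and (\ref{eq:G}) provide tests of the truncation. A natural continuation is three dimensions, where each soft loop costs only one power of momentum.

\appendix

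\section{Integrals}
\label{app:int}

At order two the self-energies receive two-loop graphs with bare vertices and one-loop graphs with one hard vertex of order one. As in the DSEs, the two-loop graphs follow from \eref{eq:1loop} by inserting the one-loop correction into either line, or \eref{eq:dA} into one of the two vertices.

We need one new integral. Since $B(q^2)\propto(q^2)^{-\epsilon}$, it follows from
\begin{equation}
 \int\frac{d^dq}{\pi^{d/2}}\frac{1}{(q^2)^a(q+p)^2}=\frac{\Gamma(\frac d2-a)\Gamma(\frac d2-1)\Gamma(a+1-\frac d2)}{\Gamma(a)\Gamma(d-a-1)}\,(p^2)^{d/2-a-1}.
\end{equation}
For $a=\epsilon-n$ the ratio of Gamma functions tends to $-1/[2(n+1)(n+2)]$. For a polynomial $f$ this gives
\begin{equation}\label{eq:sunset}
 \int_q\frac{f(q^2/p^2)\,B(q^2)}{(q\pm p)^2}\doteq p^2L\int_0^1dt\,(1-t)f(t),
\end{equation}
where $\doteq$ means equality up to a polynomial in $p^2$. The pole is simple, so prefactors can be taken at $d=4$. In numerators we may replace $\pm2p\cdot q$ by $-(p^2+q^2)$.

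\paragraph{Gluon propagator.}
The term with $K$ vanishes, because it is proportional to
\begin{equation*}
 \int_r\frac{e\cdot r}{r^2(r+p)^2}\int_q\frac{e\cdot q}{(r-q)^2}=0 .
\end{equation*}
The two-loop part of $D_0/D$ is therefore $u^2$ times
\begin{equation}
 \frac{p^4\bar B^2}{576}+\Big(-\frac12+\frac18\Big)Y_0,\qquad Y_0=\int_q\frac{(e\cdot q)^2B(q^2)}{(q+p)^2}\doteq-\frac{p^4L}{48}.
\end{equation}
The $-1/2$ comes from the lines and the $1/8$ from the vertex. In $Y_0$ we used $(e\cdot q)^2\to-(q^2-p^2)^2/12p^2$. The single logarithm is $p^4L/128$.

\paragraph{Ghost propagator.}
The two-loop part of $G_0/G$ is $-u^2/p^2$ times
\begin{equation}\label{eq:gh2}
 -\frac{p^6B^2}{64}+\Big(\frac1{12}-\frac1{48}\Big)Y_1+\Big(-\frac14+\frac1{16}\Big)Y_2-\frac{p^2}{8}Y_3 .
\end{equation}
In each bracket the first number comes from a line and the second from the vertex. The integrals are
\begin{align}
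 Y_1&=\int_l\frac{pP(l)p\;l^2B(l^2)}{(p+l)^2}=-\frac14\int_l\frac{(l^2-p^2)^2B(l^2)}{(p+l)^2}\doteq-\frac{p^6L}{16},\\
 Y_2&=\int_lpP(l)p\,B\big((p+l)^2\big)=-\frac14\int_r\frac{(r^2-p^2)^2B(r^2)}{(r-p)^2}\doteq-\frac{p^6L}{16},\\
 Y_3&=\int_r\int_l\frac{pP(l)r}{(r-p)^2r^2(r+l)^2}=-\frac14\int_r\frac{p\cdot r\,B(r^2)}{(r-p)^2}\doteq-\frac{p^4L}{12}.
\end{align}
Here $Y_3=\int_lpP(l)p\,K$, with $e$ chosen along $P(l)p$ in $K$. The single logarithms in \eref{eq:gh2} add up to $7p^6L/384$.

\paragraph{Hard insertions.}
Tadpoles are scaleless, and so is every insertion proportional to the square of an internal momentum. Only the term of \eref{eq:hard} with the external momentum survives, and it can sit at either vertex. This adds $-2u^2p^4h_k\bar B/576$ to $D_0/D$ and $-2u^2p^4h_qB/64$ to $G_0/G$. Up to polynomials, these terms complete the squares $(\bar B-h_k)^2$ and $(B-h_q)^2$. The remaining poles are local and cancel against the hard two-point functions of order two. This gives the $p^4$ terms of Eqs.~(\ref{eq:D}) and (\ref{eq:G}).

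\paragraph{Symmetric point.}
Let $\sigma=\Delta(1,1,1)$. The scalar triangle is $\int d\beta/\sigma=\Phi$ \cite{DOT}. With $y_i=\beta_i-1/3$ we have $\sigma=1/3-y^2/2$ and $\beta_1\beta_2\beta_3=\sigma/3-2/27+H$, where $H=y_1y_2y_3$ is harmonic in the plane $\sum y_i=0$. We apply Gauss's theorem on the simplex to the vector fields $y\ln\sigma$ and $\ln\sigma\,\nabla H$. With $\tau=t(1-t)$,
\begin{equation}
 2\int d\beta\ln\sigma+1-\frac{2\Phi}3=\int_0^1dt\ln\tau=-2,\qquad
 \int d\beta\,\frac H\sigma=\int_0^1dt\Big(\frac{2\tau}3-\frac19\Big)\ln\tau=\frac1{27}.
\end{equation}
Hence $2\int d\beta\ln\sigma=-3+2\Phi/3$ and $\int d\beta\,\beta_1\beta_2\beta_3/\sigma=(11-4\Phi)/54$.

\section{Highest logarithms of the ghost-gluon vertex and the propagators}
\label{app:LL}

We set $x=q_1^2$, $y=q_2^2$, $z=k^2$ and $Q=(q_1+q_2)/2$. According to \eref{eq:rec}, $2A^{[2]}=I_1+I_2+I_3+I_4$, with one term for each one-loop topology that admits a single vertex of order one. All averages are taken with \eref{eq:bubble} at $d=4$.

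\paragraph{Abelian triangle.}
Inserting \eref{eq:first} in the three lines and three vertices multiplies the integrand of \eref{eq:abelian} by $A^{[1]}+(r_1^2+r_2^2)/8-l^2/24$. We need
\begin{equation}
 \Lg\int_l\frac{q_2P(l)q_1}{r_2^2}\,\xi=\frac{y(x+2y-z)}{24},\qquad
 \Lg\int_l\frac{l^2\,q_2P(l)q_1}{r_1^2r_2^2}\,\xi=\frac{z^2}{24}.
\end{equation}
In the first integral $q_2P(l)q_1\to y\,(q_1\cdot l)/2l^2$. In the second, with $l=w-Q$, the part of $l^2q_2P(l)q_1$ odd in $w$ is $z\,Q\cdot w/2$. Thus
\begin{equation}
 I_1=\big(A^{[1]}\big)^2+\frac{2x^2+2y^2+2xy-z(x+y)}{384}-\frac{z^2}{1152}.
\end{equation}

\paragraph{Non-Abelian triangle.}
Let $r$ be the internal ghost momentum and $l_i=q_i-r$. The gluon lines supply the vectors $\varepsilon_i=P(l_i)q_i=r-\kappa_il_i$, where $\kappa_i=r\cdot l_i/l_i^2$. With the ghost triangle as its three-gluon vertex, the graph contributes
\begin{equation}\label{eq:NA}
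 \frac{u^2}{2}\int_r\frac{\mathcal T}{r^2\;e\cdot q_1}
\end{equation}
to $A$. Here $\mathcal T$ has momenta $(l_1,-l_2,k)$ and polarizations $(\varepsilon_1,\varepsilon_2,e)$. For $I_2$ we replace $\mathcal T$ by $(t_1+t_2+t_3)/12$. Up to a polynomial in $r$, which integrates to zero,
\begin{equation}
 t_1+t_2+t_3=l_1\cdot l_2\,\big[(\kappa_1+\kappa_2)\,e\cdot r-\kappa_1\kappa_2\,e\cdot l_1\big].
\end{equation}
We use $2l_1\cdot l_2=l_1^2+l_2^2-z$ and $2r\cdot l_i=q_i^2-r^2-l_i^2$. After division by $r^2\,e\cdot q_1$, the first term has the residue $[x(y-x-z)+y(x-y-z)]/24$. The second reduces to a finite triangle and three bubbles, with the residue $-[x(y+2x+2z)+y(x+2y+2z)-z^2]/48$. Multiplying the sum by $-1/24$ gives
\begin{equation}
 I_2=\frac{4x^2+4y^2-2xy+4z(x+y)-z^2}{1152}.
\end{equation}

\paragraph{Two-ghost--two-gluon vertex.}
At one loop this vertex is a ghost line with two external gluons $(a,e)$ and $(b,e')$, spanned by an internal gluon. The four-dimensional angular average of $P_{\mu\nu}(l)l_\alpha l_\beta/l^2$ is $(5\delta_{\mu\nu}\delta_{\alpha\beta}-\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha})/24$. For ghost momenta $q$ and $q'$ the coefficient of $uL$ is therefore
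\begin{equation}\label{eq:AAcc}
 g^2G_0\,\frac{T^c\{T^a,T^b\}T^c}{24N_c}\big[5(q\cdot q')(e\cdot e')-(q\cdot e)(q'\cdot e')-(q\cdot e')(q'\cdot e)\big].
\end{equation}
Joining one gluon and one ghost leg to a bare vertex gives the color factor $1/4$ by \eref{eq:color}, and
\begin{equation}
 I_3=-\frac1{96}\,\Lg\int_r\frac{5(q_1\cdot r)(e\cdot\varepsilon_2)-(q_1\cdot e)(r\cdot\varepsilon_2)-(q_1\cdot\varepsilon_2)(r\cdot e)}{r^2\;e\cdot q_1}+(1\leftrightarrow2).
\end{equation}
Only the part $-y\,l_2/2l_2^2$ of $\varepsilon_2$ contributes. We have $\langle r\cdot l_2\rangle=y/2$, and both $\langle(q_1\cdot r)(e\cdot l_2)\rangle$ and $\langle(q_1\cdot l_2)(e\cdot r)\rangle$ equal $e\cdot q_1\,(x+2y-z)/12$. Hence
\begin{equation}
 I_3=-\frac{x^2+y^2+4xy-2z(x+y)}{1152}.
\end{equation}

\paragraph{Four-ghost vertex.}
This vertex is a box with two gluon lines. Its residue is the angular average of $[aP(l)b]\,[a'P(l)b']$,
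\begin{equation}
 M(a,b;a',b')=\frac{13(a\cdot b)(a'\cdot b')+(a\cdot a')(b\cdot b')+(a\cdot b')(b\cdot a')}{24}.
\end{equation}
Two of its legs, with momenta $w_\pm=w\pm k/2$, are joined at the external gluon, which supplies a factor $e\cdot w$. This can be done in three ways. The ladder contains $M(q_1,q_2;w_+,w_-)$, which is even in $w$, so it vanishes. The crossed ladder has a vanishing color factor. The third way closes a ghost loop and is the other divergent subgraph of \eref{eq:NA}. It contains $M(q_1,w_+;q_2,w_-)$, whose odd part is $-z\,Q\cdot w/4$. Thus
\begin{equation}
 I_4=\frac12\Big\langle-\frac z4\,Q\cdot w\;\frac{e\cdot w}{e\cdot q_1}\Big\rangle=\frac{z^2}{96}.
\end{equation}

In units of $1/2304$ the coefficients are:
\begin{center}
\begin{tabular}{c|rrrr}
 & $z^2$ & $z(x+y)$ & $x^2+y^2$ & $xy$\\ \hline
 $I_1$ & $-1$ & $-12$ & $21$ & $30$\\
 $I_2$ & $-2$ & $8$ & $8$ & $-4$\\
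 $I_3$ & $0$ & $4$ & $-2$ & $-8$\\
 $I_4$ & $24$ & $0$ & $0$ & $0$\\ \hline
 $2A^{[2]}$ & $21$ & $0$ & $27$ & $18$
\end{tabular}
\end{center}
This is the double logarithm in \eref{eq:A}.

\paragraph{Propagators at order three.}
In \eref{eq:rec} both vertices of the loops (\ref{eq:1loop}) are now corrected. Tadpoles and terms with the square of an internal momentum are scaleless. The loops are therefore multiplied by $W=2A^{[2]}+(A^{[1]})^2$, with the internal squared momenta set to zero.

The gluon propagator also receives the gluon loop with two three-gluon vertices of order one. Only the product of the two projector poles has a scale. It amounts to $e_2\to p_2$ and $e_3\to p_3$, so that $t_1+t_2+t_3\to-p^2\,e\cdot p_2/2$. With $\rho D_0/G_0=u/24$ and the factor $-1/2$ of the loop, it contributes $-\frac12\cdot24^{-2}\,p^4\cdot p^2/12=-p^6/13824$. Hence
\begin{align}
 3\,(D_0/D)^{[3]}&=\frac{p^2}{12}\,W\big|_{z=p^2,\;x=y=0}-\frac{p^6}{13824}=\frac{11-1}{13824}\,p^6,\\
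 3\,(G_0/G)^{[3]}&=-\frac{p^2}{4}\,W\big|_{x=p^2,\;y=z=0}=-\frac{27+9}{4\cdot2304}\,p^6 .
\end{align}
These are the $L^3$ terms of Eqs.~(\ref{eq:D}) and (\ref{eq:G}). In the first line $I_1$ cancels $(A^{[1]})^2$. What is left, $I_2$, $I_4$ and the gluon loop, belongs to the graph with two ghost triangles. In the second line $I_2$ supplies $8$ of the $36$ units.

\section{Checks}
\label{app:checks}

\paragraph{Slavnov-Taylor identity.}
The longitudinal part of the gluon two-point function of the Curci-Ferrari model obeys $\Gamma_\parallel(p^2)/\Gamma_\parallel(0)=G(p^2)/G_0$ \cite{TW}. We have not used this identity, and its left side can be calculated separately.

Let $A_\parallel$ be the dressing of the ghost-gluon vertex for $e\parallel k$ at $x=y=0$. The ghost loop with two such vertices has the logarithm $p^2A_\parallel^2/4$. The logarithm of the ghost triangle with a longitudinal leg is proportional to $l_2^2-l_1^2$, so the gluon loop is scaleless. In \eref{eq:abelian} we now have $\xi\to1$, $q_2P(l)q_1\to-z/2-l^2/4$, $\langle l^2\rangle=-z/2$ and $\langle l^4\rangle=z^2/3$. This gives $A_\parallel^{[1]}=3z/16$. At the next order only the Abelian triangle and the ladder survive:
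\begin{equation}
 2A_\parallel^{[2]}=\frac{9z^2}{256}+\frac{z^2}{288}+\frac14\langle M(q_1,q_2;w_+,w_-)\rangle
 =\Big(\frac9{256}+\frac1{288}+\frac{41}{1152}\Big)z^2=\frac{19z^2}{256}.
\end{equation}
By \eref{eq:rec} the coefficients of $(up^2L)^n$ in $\Gamma_\parallel/\Gamma_\parallel(0)$ are $1/4$, $3/64$ and $7/768$ for $n=1,2,3$. Inverting \eref{eq:G} gives the same three numbers.

\paragraph{Two-loop anomalous dimension.}
Let $\lambda=N_cg^2/16\pi^2$, $m=1$ and $\ell=\ln\mu^2$. In the IR safe scheme, Ref.~\cite{Gracey} finds for small $\mu$
\begin{equation}\label{eq:Gracey}
 \gamma_A=\lambda\Big(\frac13-\frac{217}{180}\mu^2\Big)+\lambda^2\mu^2\Big(\frac{13}{144}\ell^2-\frac{179}{360}\ell+\text{const}\Big)+\dots
\end{equation}
In this scheme $\gamma_A=-2\,d\ln R/d\ell$, where $R=[D^{-1}(\mu^2)-\Gamma_\parallel(\mu^2)]/\mu^2$ is built from the bare functions and $\Gamma_\parallel(0)=1/D_0$.

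To compare, we need our scales at one loop. The ghost anomalous dimension of Ref.~\cite{Gracey} gives $\ln\Lambda_G^2=11/6$. Taylor expanding the Abelian and non-Abelian triangles with massive gluons gives the hard vertex
\begin{equation}
 -\frac\lambda2\Big(\frac1\epsilon+1\Big)\frac{(d^2-3d-6)\,q_1\cdot q_2+8Q^2}{d(d+2)}+\lambda\Big(\frac5{12}q_1\cdot q_2-\frac{Q^2}6+\frac58k^2\Big),
\end{equation}
so that $\ln\Lambda_k^2=-97/6$ and $\ln\Lambda_q^2=23/6$. By Eqs.~(\ref{eq:D}) and (\ref{eq:G}), the logarithms of order $\lambda^2\mu^2$ in $R$ are
\begin{equation}
 \Big(\frac1{576}-\frac3{64}\Big)\ell^2+\Big(\frac{\ln\Lambda_G^2}8-\frac{\ln\Lambda_q^2}{32}-\frac{\ln\Lambda_k^2}{288}-\frac1{96}\Big)\ell=-\frac{13}{288}\ell^2+\frac{67}{432}\ell .
\end{equation}
Passing to the running parameters multiplies the two one-loop terms of $\gamma_A$ by $1-\lambda\mu^2\ell/2$ and $1+\lambda\ell/6$, respectively, up to terms without logarithms. The coefficient of $\lambda^2\mu^2$ in $\gamma_A$ thus contains
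\begin{equation}
 \frac{13}{144}\ell^2+\Big(\frac{13}{72}-\frac{67}{216}-\frac16-\frac{217}{1080}\Big)\ell=\frac{13}{144}\ell^2-\frac{179}{360}\ell ,
\end{equation}
in agreement with \eref{eq:Gracey}.

\end{document}
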